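\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\rd}{{\rm d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{\textbf{A short proof of infinite speed of propagation\\
and of the global Harnack principle\\
for the fractional porous medium equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of $u_t+(-\Delta)^su^m=0$ in a bounded domain
$\Omega$, with $m>1$, $0<s<1$ and zero exterior data. Bonforte, Figalli and
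Ros-Oton proved that such solutions become positive at once, with a quantitative
lower bound in terms of the first eigenfunction $\Phi_1$.

We give a short proof of this theorem. It rests on one observation: the weighted
mass $\int u\,\Phi_1$ can only decrease by feeding the infimum of
$u/\Phi_1^{1/m}$. We obtain this from two test functions in the implicit Euler
step that defines the solution, and we conclude by comparing two scalar
equations. No regularity theory, smoothing effect, Green function estimate or
previous lower bound is needed.

The result is one explicit inequality, valid for all times and in every bounded
domain. In $C^{1,1}$ domains we also recover the global Harnack principle.
\end{abstract}

\section{Introduction}

The aim of this paper is to give an elementary proof of the positivity estimates
for the \textsl{fractional porous medium equation}
\begin{equation}\label{FPME}
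u_t+\A u^m=0\quad\mbox{in }(0,\infty)\times\Omega,\qquad
u=0\quad\mbox{in }(0,\infty)\times(\RR^N\setminus\Omega),\qquad
u(0,\cdot)=u_0\ge0 .
\end{equation}
Throughout, $m>1$, $0<s<1$, $\Omega\subset\RR^N$ is a bounded domain, and
\[
\A f(x)=(-\Delta)^sf(x)
=c_{N,s}\,{\rm PV}\int_{\RR^N}\frac{f(x)-f(y)}{|x-y|^{N+2s}}\dy .
\]
We write $\lambda_1$ for the first Dirichlet eigenvalue of $\A$ and $\Phi_1>0$
for its eigenfunction, normalized by $\|\Phi_1\|_{L^\infty}=1$. The initial
datum lies in $L^1_{\Phi_1}(\Omega)=L^1(\Omega,\Phi_1\dx)$. As in
\cite{BFR,BFV,BF}, \emph{the solution} of \eqref{FPME} is the minimal weak dual
solution, that is, the increasing limit of semigroup solutions. Its construction
is recalled in the Appendix.

\medskip
\noindent\textit{Positivity and speed of propagation. }For $s=1$ the support of a
solution moves with finite speed \cite{Vaz}, so a global lower bound can only
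hold after a waiting time. Bounds of that kind were obtained for fractional
operators by Bonforte and V\'azquez \cite{BV1}. Bonforte, Figalli and Ros-Oton
\cite[Theorem 1.1]{BFR} then showed that no waiting is needed when $s<1$. They
deduced a global Harnack principle for all times, on which they built their
regularity theory.

Their proof examines the first contact point between a barrier
$\kappa t\,\Phi_1^{1/m}$ and the solution of a nondegenerate approximate problem.
It relies on three substantial facts:
\begin{itemize}\itemsep0pt
\item[(a)] the approximate solutions are classical, by nonlocal parabolic
regularity theory;
\item[(b)] the weighted mass $\int u\,\Phi_1$ does not drop too fast, by weighted
smoothing effects and the B\'enilan--Crandall inequality;
\item[(c)] the lower bound holds for large times, by Green function estimates.
\end{itemize}
This scheme was extended to other operators by Bonforte, Figalli and V\'azquez
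\cite{BFV}, and to other nonlinearities by Bonforte and Fuertes-Mor\'an
\cite{BF}. The recent boundary regularity theorem of Huo, Jin and Xiong
\cite{HJX} takes the estimate of \cite{BFR} as its starting point. The proof
below uses none of (a), (b), (c).

\medskip
\noindent\textit{The idea. }Let $M(t)=\int_\Omega u\,\Phi_1\dx$ and
$a(t)=\inf_\Omega u/\Phi_1^{1/m}$. If we multiply the equation by $\Phi_1$, and
then evaluate it at a point where the infimum is attained, we find formally
\[
M'=-\lambda_1\int_\Omega u^m\Phi_1\dx\le-\mu M^m,\qquad\qquad
a'\ge k\int_\Omega u^m\Phi_1\dx-\Lambda a^m,
\]
with positive constants $\mu,k,\Lambda$. \emph{The same integral appears in both
formulas.} It can therefore be eliminated instead of estimated: for small
$\eps>0$, the quantity $Q=M+a/\eps$ satisfies $Q'\ge-\frac\mu2Q^m$. Thus $Q$
starts above $M$ and decays more slowly, and the gap between them is $a/\eps$.
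This computation is rigorous for the implicit Euler scheme
(Lemma~\ref{lem.step}), and the scheme is how the solution is defined.

\medskip
\noindent\textit{Related ideas. }The profile $\Phi_1^{1/m}$, and the use of a
lower bound for the kernel on $\Omega\times\Omega$, come from \cite{BFR}. The
inequality for $M$ is Kaplan's eigenfunction method \cite{Kap}. The cross term in
\eqref{cross} is familiar from the nonlocal De Giorgi method of Caffarelli, Chan
and Vasseur \cite{CCV}. Barriers whose height is driven by the nonlocal term were
used by Silvestre \cite{Sil} and, in variational form, by Prasad \cite{Pr}; see
also the tail estimate of Kassmann and Weidner \cite{KW}. What appears to be new
is the identification of the driving term with the loss of mass, and the
resulting closed inequality for $Q$.

\medskip
\noindent\textbf{Plan of the paper. }The results are stated below and proved in
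Section~\ref{sec.proof}. Section~\ref{sec.general} describes other operators
covered by the same proof. The Appendix contains the linear facts we quote and
the definition of solution. We do not revisit the regularity theorems that
\cite{BFR} derives from the Harnack principle.

\subsection{Main results on positivity and Harnack estimates}

The constants in our estimate are
\begin{equation}\label{constants}
k=\frac{c_{N,s}}{(\diam\Omega)^{N+2s}},\qquad
\mu=\frac{\lambda_1}{|\Omega|^{m-1}},\qquad
\Lambda=\lambda_1+k|\Omega|,\qquad
\eps=\min\Big\{\frac{k}{\lambda_1},
\Big(\frac{\mu}{2\Lambda}\Big)^{\frac1{m-1}}\Big\}.
\end{equation}
They depend only on $N,s,m,\Omega$.

\begin{thm}[Global quantitative positivity]\label{Thm1}
Let $m>1$, $0<s<1$, $N\ge1$, and let $\Omega$ be a bounded domain. Let $u$ be the
solution of \eqref{FPME} with datum $0\le u_0\in L^1_{\Phi_1}(\Omega)$, and
assume that $M_0:=\|u_0\|_{L^1_{\Phi_1}(\Omega)}>0$. Then, for all $t\ge0$ and
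a.e.\ $x\in\Omega$,
\begin{equation}\label{main}
u(t,x)\ge\frac{\eps\mu}{2}\,
\frac{M_0^m\,t}{\big(1+(m-1)\mu M_0^{m-1}t\big)^{\frac m{m-1}}}\,
\Phi_1(x)^{\frac1m}.
\end{equation}
In particular, fix any $c_*>0$ and put $t_*=c_*M_0^{-(m-1)}$. Then
\begin{equation}\label{short}
u(t,x)\ge\kappa\,\|u_0\|_{L^1_{\Phi_1}(\Omega)}^m\,t\,\Phi_1(x)^{\frac1m}
\qquad\mbox{for }0\le t\le t_*,
\end{equation}
where $\kappa=\frac{\eps\mu}2\big(1+(m-1)\mu c_*\big)^{-\frac m{m-1}}$. Hence the
speed of propagation is infinite.
\end{thm}

Estimate \eqref{short} is \cite[Theorem 1.1]{BFR}, which is stated for $C^{1,1}$
domains, $N>2s$, and one particular $c_*=c_*(N,s,m,\Omega)$. A different
normalization of $\Phi_1$ only changes the constants. The next two results are
Theorems 1.2 and 1.3 of \cite{BFR}. We write $d(x)=\dist(x,\partial\Omega)$.

\begin{thm}[Global Harnack principle]\label{Thm2}
In the setting of Theorem~\ref{Thm1}, let $\Omega$ be of class $C^{1,1}$. There
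are $\underline\kappa,\overline\kappa>0$, depending only on $N,s,m,\Omega,c_*$,
such that for all $t>0$ and a.e.\ $x\in\Omega$
\begin{equation}\label{GHP}
\underline\kappa\Big(1\wedge\frac t{t_*}\Big)^{\frac m{m-1}}
\frac{d(x)^{\frac sm}}{t^{\frac1{m-1}}}
\le u(t,x)\le
\overline\kappa\,\frac{d(x)^{\frac sm}}{t^{\frac1{m-1}}}.
\end{equation}
\end{thm}

\begin{thm}[Local Harnack inequality]\label{Thm3}
In the setting of Theorem~\ref{Thm2}, for every ball $B\subset\subset\Omega$ and
all $t>0$,
\[
\sup_Bu(t,\cdot)\le
\mathcal H\,\Big(1\wedge\frac t{t_*}\Big)^{-\frac m{m-1}}\inf_Bu(t,\cdot),
\qquad
\mathcal H=\frac{\overline\kappa}{\underline\kappa}
\Big(\frac{\diam\Omega}{\dist(B,\partial\Omega)}\Big)^{\frac sm}.
\]
\end{thm}

\noindent\textbf{Remark. }Define $u(t,x)$ at each $x\in\Omega$ as the lower limit
of the averages of $u(t,\cdot)$ over $B_r(x)$ as $r\to0$. This is the continuous
representative whenever there is one. In a $C^{1,1}$ domain, $\Phi_1$ and $d$ are
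continuous and vanish on $\partial\Omega$, so the estimates above hold at
\emph{every} $x\in\overline\Omega$.

\section{Proof of the lower bound and of the Harnack inequalities}\label{sec.proof}

Let $H$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\RR^N)$. The bilinear form
of $\A$ on $H$ is
\[
\E(v,w)=\frac{c_{N,s}}2\iint_{\RR^N\times\RR^N}
\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{N+2s}}\dx\dy .
\]
If $w\in H$, then $w_\pm=\max\{\pm w,0\}\in H$. Since $w_+w_-=0$,
\begin{equation}\label{cross}
\E(w,w_+)\ge-\E(w_-,w_+)
=c_{N,s}\iint_{\Omega\times\Omega}\frac{w_+(x)\,w_-(y)}{|x-y|^{N+2s}}\dx\dy
\ge k\int_\Omega w_+\dx\int_\Omega w_-\dx .
\end{equation}
This is the only place where nonlocality is used.

\medskip
\noindent\textbf{The implicit Euler scheme. }For $h>0$ and
$0\le f\in L^2(\Omega)$, let $v=J_hf$ be the nonnegative solution of
$v+h\A v^m=f$. This means that $v\in L^2(\Omega)$, $v^m\in H$, and
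\begin{equation}\label{euler}
h\,\E(v^m,\varphi)=\int_\Omega(f-v)\,\varphi\dx\qquad\mbox{for all }\varphi\in H.
\end{equation}
All we need about the solution $u$ is its definition (see the Appendix):
\begin{equation}\label{def.u}
S_tf=\lim_{n\to\infty}(J_{t/n})^nf\quad\mbox{in }L^1(\Omega),\qquad\qquad
u(t)=\lim_{j\to\infty}S_tf_j\quad\mbox{a.e.\ in }\Omega,
\end{equation}
where $f_j\ge0$ are any bounded functions that increase to $u_0$.

We also use the same scheme for the scalar problem $y'=-y^m$, $y(0)=r\ge0$. Its
step $R_\delta$ is the inverse of the map $\rho\mapsto\rho+\delta\rho^m$ on
$[0,\infty)$, so $R_\delta$ is increasing. The scheme converges to the exact
solution:
\begin{equation}\label{scalar}
\lim_{n\to\infty}(R_{\sigma/n})^n(r)=Y_r(\sigma):=
\frac{r}{\big(1+(m-1)r^{m-1}\sigma\big)^{\frac1{m-1}}}.
\end{equation}
Indeed, if $r>0$, $\delta=\sigma/n$ and $r_i=(R_\delta)^i(r)$, then
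$\int_{r_i}^{r_{i-1}}\rho^{-m}\rd\rho$ lies between
$\delta(1+\delta r^{m-1})^{-m}$ and $\delta$. Summing over $i$ gives
$\int_{r_n}^r\rho^{-m}\rd\rho\to\sigma$, which is \eqref{scalar}.

\medskip
\noindent\textbf{The one-step estimate. }For $0\le f\in L^2(\Omega)$ set
\[
M(f)=\int_\Omega f\,\Phi_1\dx,\qquad
a(f)=\essinf_\Omega\frac{f}{\Phi_1^{1/m}},\qquad
Q(f)=M(f)+\frac{a(f)}\eps .
\]
These three numbers are finite and nonnegative.

\begin{lem}\label{lem.step}
Let $h>0$, $0\le f\in L^2(\Omega)$ and $v=J_hf$. Then
\begin{equation}\label{step}
M(v)+h\mu\,M(v)^m\le M(f)\qquad\mbox{and}\qquad
Q(v)+h\frac\mu2\,Q(v)^m\ge Q(f).
\end{equation}
\end{lem}

\begin{proof}
Recall that $0<\Phi_1\le\Phi_1^{1/m}\le1$ in $\Omega$. Taking $\varphi=\Phi_1$ in
\eqref{euler} gives
\begin{equation}\label{mass}
M(f)-M(v)=h\lambda_1\int_\Omega v^m\Phi_1\dx .
\end{equation}
By H\"older's inequality,
$M(v)^m\le|\Omega|^{m-1}\int_\Omega v^m\Phi_1\dx$. This proves the first
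inequality.

For the second, fix $b>a(v)$ and let $w=b^m\Phi_1-v^m\in H$. By the definition of
$a(v)$ we have $w_+\not\equiv0$, and so
$I:=\int_\Omega\Phi_1^{1/m}w_+\dx>0$. Take $\varphi=w_+$ in \eqref{euler}. On the
set $\{w>0\}$ we have $v<b\,\Phi_1^{1/m}$ and $f\ge a(f)\Phi_1^{1/m}$. Hence
\[
h\,\E(w,w_+)=\int_\Omega\big(h\lambda_1b^m\Phi_1+v-f\big)w_+\dx
\le\big(h\lambda_1b^m+b-a(f)\big)\,I .
\]
On the other hand, $\int_\Omega w_+\dx\ge I$ and $w_-\ge w_-\Phi_1\ge-w\,\Phi_1$.
So \eqref{cross} gives
\[
h\,\E(w,w_+)\ge hk\,I\int_\Omega w_-\dx
\ge hk\Big(\int_\Omega v^m\Phi_1\dx-b^m|\Omega|\Big)\,I .
\]
Compare the two estimates, divide by $I$, use \eqref{mass}, and let
$b\downarrow a(v)$. We obtain
\[
a(f)+\frac k{\lambda_1}\big(M(f)-M(v)\big)\le a(v)+h\Lambda\,a(v)^m .
\]
Since $M(f)\ge M(v)$, we may replace $k/\lambda_1$ by $\eps\le k/\lambda_1$.
Dividing by $\eps$ and using $\Lambda\eps^{m-1}\le\mu/2$, we conclude that
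\[
Q(f)\le Q(v)+h\Lambda\eps^{m-1}\Big(\frac{a(v)}\eps\Big)^m
\le Q(v)+h\frac\mu2\,Q(v)^m .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

Fix $t>0$.

\smallskip
\noindent$\bullet$ \textsc{Step 1. }\textit{Bounded data. }Let $f\ge0$ be
bounded, and put $r=M(f)$, $h=t/n$ and $v_n=(J_h)^nf$. We apply
Lemma~\ref{lem.step} $n$ times. Since $R_\delta$ is increasing and $Q(f)\ge r$,
\[
M(v_n)\le(R_{h\mu})^n(r),\qquad Q(v_n)\ge(R_{h\mu/2})^n(r).
\]
Now $a=\eps(Q-M)$, and therefore
\[
v_n\ge\eps\big[(R_{h\mu/2})^n(r)-(R_{h\mu})^n(r)\big]\Phi_1^{1/m}
\qquad\mbox{a.e.\ in }\Omega.
\]
Let $n\to\infty$, using \eqref{def.u} and \eqref{scalar}. As $Y_r'=-Y_r^m$ and
$Y_r$ is nonincreasing, we get
\begin{equation}\label{bounded}
S_tf\ge\eps\big[Y_r(\mu t/2)-Y_r(\mu t)\big]\Phi_1^{1/m}
\ge\frac{\eps\mu t}2\,Y_r(\mu t)^m\,\Phi_1^{1/m}.
\end{equation}

\noindent$\bullet$ \textsc{Step 2. }\textit{General data. }Apply \eqref{bounded}
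to $f_j=u_0\wedge j$. By monotone convergence $M(f_j)\to M_0$, so \eqref{def.u}
gives
\[
u(t)\ge\frac{\eps\mu t}2\,Y_{M_0}(\mu t)^m\,\Phi_1^{1/m}.
\]
This is \eqref{main}. If $t\le t_*$, then $M_0^{m-1}t\le c_*$, and \eqref{short}
follows.\qed

\subsection{Proofs of Theorems \ref{Thm2} and \ref{Thm3}}

\noindent\textbf{Proof of Theorem \ref{Thm2}. }\textit{Lower bound. }We have
\[
1+(m-1)\mu M_0^{m-1}t\le\big(1+(m-1)\mu c_*\big)\Big(1\vee\frac t{t_*}\Big),
\qquad
M_0^m\,t=\Big(\frac{c_*t}{t_*}\Big)^{\frac m{m-1}}t^{-\frac1{m-1}} .
\]
Thus \eqref{main} implies
\[
u(t)\ge\kappa\,c_*^{\frac m{m-1}}\Big(1\wedge\frac t{t_*}\Big)^{\frac m{m-1}}
t^{-\frac1{m-1}}\,\Phi_1^{1/m},
\]
and it remains to use $\Phi_1\asymp d^s$ from \eqref{linear}.

\smallskip
\noindent\textit{Upper bound. }This is the usual comparison with a supersolution
in separated variables, performed on the scheme. Let $\tau\in H$ solve $\A\tau=1$
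in $\Omega$, and put $\nu=\|\tau\|_{L^\infty}^{-1/m}$. We claim that, for any
constant $b\ge0$,
\begin{equation}\label{upper.step}
0\le f\le b\,\tau^{1/m}\qquad\Longrightarrow\qquad
J_hf\le R_{h\nu}(b)\,\tau^{1/m}.
\end{equation}
Let $v=J_hf$, $\beta=R_{h\nu}(b)$ and $w=v^m-\beta^m\tau$. Since
$\nu\tau^{1/m}\le1$,
\[
f-h\beta^m\le(b-h\nu\beta^m)\,\tau^{1/m}=\beta\,\tau^{1/m}.
\]
By \eqref{cross} and \eqref{euler},
\[
0\le h\,\E(w,w_+)=\int_\Omega(f-v-h\beta^m)\,w_+\dx
\le\int_\Omega(\beta\tau^{1/m}-v)\,w_+\dx .
\]
The last integrand is negative wherever $w>0$. Hence $w_+=0$, which proves the
claim.

Now take $f_j=u_0\wedge j\tau^{1/m}$, which is bounded and increases to $u_0$.
Iterating \eqref{upper.step}, and using \eqref{def.u} and \eqref{scalar}, we find
\[
S_tf_j\le Y_j(\nu t)\,\tau^{1/m}
\le\big((m-1)\nu t\big)^{-\frac1{m-1}}\tau^{1/m}.
\]
We conclude by letting $j\to\infty$ and using $\tau\asymp d^s$ from
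\eqref{linear}.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{Thm3}. }On $B$ we have
$\dist(B,\partial\Omega)\le d\le\diam\Omega$. Insert these bounds into the two
sides of \eqref{GHP}.\qed

\section{The case of more general operators}\label{sec.general}

The proof of Theorem~\ref{Thm1} applies without change to any symmetric Dirichlet
form $\E$ on $L^2(\Omega)$ with the following two properties:
\begin{itemize}\itemsep0pt
\item the bottom of the spectrum is an eigenvalue $\lambda_1>0$, with a bounded
positive eigenfunction;
\item there is $k>0$ such that
$\E(w,w_+)\ge k\int_\Omega w_+\dx\int_\Omega w_-\dx$ for all $w$ in the domain of
the form.
\end{itemize}
The constants $\mu,\Lambda,\eps$ are again given by \eqref{constants}. By the
computation in \eqref{cross}, the second property holds for every symmetric
measurable jump kernel with $K\ge k$ on $\Omega\times\Omega$. This is the
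hypothesis called (L1) in \cite{BFV}. The property survives the addition of
another Dirichlet form, such as that of $-\Delta$ or of a nonnegative potential.

For $\A=-\Delta$ alone, the inequality holds only with $k=0$. Then $\eps=0$ and
\eqref{main} is empty, in agreement with finite speed of propagation.

\section{Appendix. Linear facts and the definition of solution}

\noindent\textbf{Linear facts. }In any bounded domain, $\lambda_1>0$, and there is
a positive bounded $\Phi_1\in H$ such that
$\E(\Phi_1,\varphi)=\lambda_1\int_\Omega\Phi_1\varphi\dx$ for all $\varphi\in H$;
see for instance \cite{BP}. Theorem~\ref{Thm1} uses no other property of
$\Phi_1$.

If $\Omega$ is $C^{1,1}$, then $\Phi_1$ and the solution $\tau\in H$ of
$\A\tau=1$ are continuous in $\RR^N$, and
\begin{equation}\label{linear}
\Phi_1\asymp\tau\asymp d^s\qquad\mbox{in }\Omega,
\end{equation}
with constants depending only on $N,s,\Omega$. These are the boundary estimate
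and the Hopf lemma for the linear Dirichlet problem \cite{RS,RO}.

\medskip
\noindent\textbf{The Euler step. }Given $0\le f\in L^2(\Omega)$, consider on $H$
the functional
\[
w\mapsto\frac h2\,\E(w,w)+\frac m{m+1}\int_\Omega|w|^{1+\frac1m}\dx
-\int_\Omega fw\dx .
\]
It is continuous, coercive and strictly convex, so it has a unique minimizer $w$.
Replacing $w$ by $|w|$ does not increase it, so $w\ge0$. Then $v=w^{1/m}$ belongs
to $L^{2m}(\Omega)\subset L^2(\Omega)$, and \eqref{euler} is the Euler--Lagrange
equation. In particular $\A v^m=(f-v)/h\in L^2(\Omega)\subset L^1(\Omega)$.

\medskip
\noindent\textbf{Semigroup solutions. }Since $\A$ generates a sub-Markovian
semigroup, the operator $v\mapsto\A(|v|^{m-1}v)$ has an $m$-accretive realization
in $L^1(\Omega)$, with order preserving resolvents \cite{CP}. By the previous
paragraph, its resolvent on nonnegative $L^2$ functions is $J_h$. The semigroup
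(or mild) solution with datum $f$ is, by definition, the limit of the implicit
Euler scheme. By the Crandall--Liggett theorem \cite{CL}, the limit
$S_tf=\lim_n(J_{t/n})^nf$ exists in $L^1(\Omega)$, and $S_t$ is an order
preserving $L^1$-contraction.

\medskip
\noindent\textbf{Minimal weak dual solutions. }Let
$0\le u_0\in L^1_{\Phi_1}(\Omega)$, and let $f_j\ge0$ be bounded functions that
increase to $u_0$. Then $S_tf_j$ increases to a function $u(t)$. This function is
finite a.e., since $M(S_tf_j)\le M(u_0)$ by \eqref{mass}.

The limit does not depend on the sequence. If $g_i$ is another one, then
$S_t(f_j\wedge g_i)\le S_tg_i$, and $f_j\wedge g_i\to f_j$ in $L^1$ as
$i\to\infty$. Hence $S_tf_j\le\lim_iS_tg_i$, and the roles of the two sequences
can be exchanged.

For $C^{1,1}$ domains and $N>2s$, this limit is the \emph{minimal weak dual
solution} of \cite[Theorems 4.4 and 4.5]{BV2}; see also \cite[Section 2.3]{BF}.
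It is the solution considered in \cite[Appendix I]{BFR}. In the remaining cases
we take the same limit as the definition of solution.

\end{document}
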